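\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{thm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{runex}{Running Example}

\newcommand{\IG}{\mathsf{IG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ID}[1]{\textup{(ID$_{#1}$)}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
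\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Products of idempotents in the full linear monoid over a Dedekind domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a Dedekind domain and let $n\geq 3$. We determine the subsemigroup of $M_n(R)$ generated by its idempotents. It contains every matrix of rank at most $n-2$, and it contains a matrix of rank $n-1$ precisely when a certain class in $\SK_1$ of an overring of $R$ vanishes. It follows that Erdos's theorem on singular $n\times n$ matrices holds over a Noetherian domain if and only if the domain is Dedekind with trivial $\SK_1$. We also treat $n=2$, and disprove the conjecture of Salce and Zanardo that a domain satisfying Erdos's theorem must be B\'ezout. Every non-trivial abelian group is the class group of a counterexample.
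\end{abstract}

\section{Introduction and statement of the Main Theorem}
\label{sec_intro}

Let $S$ be a semigroup, let $E$ be its set of idempotents, and let $\langle E\rangle$ be the subsemigroup that they generate. Two theorems from the 1960s started the study of $\langle E\rangle$ in naturally occurring semigroups. Howie \cite{howie} proved that every non-bijective transformation of a finite set is a product of idempotents, and Erdos \cite{erdos} proved the same for singular matrices over a field.

The \emph{free idempotent generated semigroup} $\IG(E)$ has generating set $E$, and a defining relation $e\cdot f=ef$ whenever one of $ef$, $fe$ belongs to $\{e,f\}$. There is a natural homomorphism $\IG(E)\to S$ with image $\langle E\rangle$, and one would like to know how far it is from being an isomorphism. Gray and Ru\v{s}kuc \cite{GR} showed that, for the full transformation monoid on $n$ points, it restricts to an isomorphism of maximal subgroups in every rank $r\leq n-2$. For $n\times n$ matrices over a division ring the corresponding statement was proved for $r=1$, $n\geq3$ in \cite{BMM}, and for $r<n/3$ in \cite{DG}. In all these cases the image is known, and the difficulty lies in the kernel.

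For matrices over a ring, finding the image is itself a long-standing problem. An integral domain $R$ is said to satisfy \ID{n} if every matrix in $M_n(R)$ with determinant zero is a product of idempotents. Laffey \cite{laffey} proved this for Euclidean domains, and Fountain \cite{fountain} studied it for principal ideal domains. Ruitenburg \cite{ruitenburg} showed that a B\'ezout domain satisfies \ID{n} for all $n$ if and only if all its invertible matrices are products of elementary and diagonal ones. (A domain is \emph{B\'ezout} if its finitely generated ideals are principal, and \emph{Pr\"ufer} if the non-zero ones are invertible.) All the known examples were B\'ezout, and Salce and Zanardo \cite{SZ} conjectured that every domain satisfying \ID{2} is B\'ezout. This has been verified for projective-free domains \cite{rao} and several other classes. Cossu and Zanardo \cite{CZ1} proved that \ID{2} forces $R$ to be a Pr\"ufer domain for which $\SL_2(R)$ is generated by elementary matrices. In \cite{CZ2} they showed that, over the integers of a real quadratic field, every $2\times2$ matrix that is a column times a row is a product of idempotents, which left the other singular matrices undecided.

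In this paper we determine $\langle E\rangle$ for $M_n(R)$, where $R$ is any Dedekind domain and $n\geq3$. Fields count as Dedekind domains. Suppose that $A\in M_n(R)$ has rank $n-1$. Let $\fc$ be the ideal generated by its minors of size $n-1$, and let
\[
R_A=\bigcup_{k\geq0}\fc^{-k}
\]
be the overring obtained by discarding the primes that contain $\fc$. Over $R_A$ we can write $A=\eps g$, with $\eps$ idempotent and $g\in\SL_n(R_A)$. The class of $g$ in $\SK_1(R_A)$, the stable special linear group modulo elementary matrices, depends only on $A$ (Subsection~\ref{labels}). We call it the \emph{label} of $A$, and denote it by $\lambda(A)$.

\begin{thm}
Let $R$ be a Dedekind domain, let $n\geq3$, and let $A\in M_n(R)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ has rank at most $n-2$, then $A$ is a product of idempotents.
\item If $A$ has rank $n-1$, then $A$ is a product of idempotents if and only if $\lambda(A)=0$ in $\SK_1(R_A)$.
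\end{enumerate}
\end{thm}

The only product of idempotents of rank $n$ is the identity matrix, so the description is complete. The same methods characterise the Noetherian domains that satisfy \ID{n}, for every $n\geq2$. Given a decomposition $R^n=P\oplus L$, let $\EL(P,L)$ be the group generated by the matrices that are block unitriangular, upper or lower, with respect to it.

\begin{theorem}
\label{thmA}
Let $R$ be a Noetherian domain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $n\geq3$, the domain $R$ satisfies \ID{n} if and only if it is Dedekind and $\SK_1(R)=0$.
\item The domain $R$ satisfies \ID{2} if and only if it is Dedekind and $\SL_2(R)=\EL(P,L)$ for every decomposition $R^2=P\oplus L$ into summands of rank one.
\end{enumerate}
\end{theorem}

Neither condition restricts the class group, and the conjecture of Salce and Zanardo is false.

\begin{theorem}
\label{thmB}
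\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $R$ be the ring of integers of a number field $K$. Then $R$ satisfies \ID{n} for every $n\geq3$, and the number of idempotents needed is bounded in terms of $n$ and $K$. It satisfies \ID{2} if and only if $K$ is not one of the fields $\mathbb{Q}(\sqrt{-d})$ with $d>0$ square-free and $d\notin\{1,2,3,7,11\}$.
\item Every abelian group is the class group of a Dedekind domain that satisfies \ID{n} for all $n\geq2$.
\end{enumerate}
\end{theorem}

For instance, $\mathbb{Z}[\sqrt{10}]$ satisfies \ID{2} and is not B\'ezout. At the level of maximal subgroups, the dividing line between ranks $n-2$ and $n-1$ from \cite{GR} appears again, this time in the image.

\begin{corollary}
\label{corC}
Let $R$ be a Dedekind domain, let $n\geq3$, and let $E$ be the set of idempotents of $M_n(R)$. Let $H_e$ be the maximal subgroup of $\IG(E)$ containing $e=1_r\oplus0_{n-r}$. The natural homomorphism $H_e\to\GL_r(R)$ is onto for $1\leq r\leq n-2$. For $r=n-1$ its image is a normal subgroup with quotient $\SK_1(R)$.
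\end{corollary}

Section~\ref{sec_ingredients} sets up notation and states the results that we quote. The proof of the Main Theorem is outlined in Section~\ref{sec_outline} and carried out in Sections~\ref{sec_iso}--\ref{sec_low}. The three consequences are derived in Section~\ref{sec_domains}.

Reading a product of idempotents as a walk through direct summands is an established idea. It underlies \cite{fountain,ruitenburg,FL} and, in the language of Green's relations, goes back to FitzGerald \cite{fitzgerald}. Two further points drive our argument. First, a step that is not bijective can change the isomorphism type of the summand, and this removes any obstruction coming from the class group. Secondly, such a step can be taken in several ways, and the ambiguity is exactly the first map in the localisation sequence for $K_1$.

\section{Ingredients of the proof}
\label{sec_ingredients}

\subsection{Matrices and hyperplanes}

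Throughout, $R$ is a commutative integral domain with field of fractions $K$, and $n\geq2$. Matrices act on the right of the module $F=R^n$ of row vectors, and maps are composed from left to right. Ranks are computed over $K$. Over a Pr\"ufer domain every finitely generated torsion-free module is projective, and we use this freely.

A \emph{hyperplane} is a direct summand of $F$ of rank $n-1$. A \emph{splitting} is a pair $(P,L)$ such that $P$ is a hyperplane and $F=P\oplus L$. The module $L$ is then invertible, and is dual to $\bigwedge^{n-1}P$. We write $\eps_{P,L}$ for the idempotent with image $P$ and kernel $L$.

Let $\alpha:P\to Q$ be an injective map between hyperplanes. Its $(n-1)$st exterior power is a non-zero map of invertible modules, so it has image $\fc(\alpha)\bigwedge^{n-1}Q$ for a unique invertible ideal $\fc(\alpha)$, the \emph{content} of $\alpha$. Locally the content is generated by the determinant of $\alpha$. Hence:
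\begin{itemize}
\item $\fc(\alpha\beta)=\fc(\alpha)\fc(\beta)$;
\item the primes containing $\fc(\alpha)$ form the support of $Q/P\alpha$, and in particular $\alpha$ is bijective if and only if $\fc(\alpha)=R$;
\item $\fc(\alpha)$ is generated by the minors of size $n-1$ of the matrix $\eps_{P,L}\alpha$, for any complement $L$ of $P$.
\end{itemize}

If $R$ is Pr\"ufer, every matrix $A$ of rank $n-1$ has the form $\eps_{P,L}\alpha$. Indeed, $L=\ker A$ and $Q=F\cap K(FA)$ are direct summands, because the corresponding quotients of $F$ are torsion-free. We take any complement $P$ of $L$ and put $\alpha=A|_P$.

\subsection{Running example}

We illustrate the argument with $n=3$ and the coordinate ring of the circle, $R=\mathbb{R}[x,y]/(x^2+y^2-1)$. This is a Dedekind domain that is not principal. For $0\neq f\in R$ put
\[
\rho=\mat{x}{y}{-y}{x},\qquad A_f=(f\rho)\oplus0\in M_3(R).
\]
The matrix $A_f$ has rank $2$, its $2\times2$ minors generate the ideal $f^2R$, and $R_{A_f}=R[1/f]$.

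\subsection{Elementary groups}

For a splitting $(P,L)$ define
\[
U(P,L)=\{1+\nu:\nu\in\Hom(P,L)\},\qquad U(L,P)=\{1+\nu:\nu\in\Hom(L,P)\},
\]
where in each case $\nu$ is extended by zero on the other summand. These two groups generate $\EL(P,L)\leq\SL_n(R)$. For the splitting $F=R^{n-1}\oplus R$ we obtain the group $\EL_n(R)$ generated by the elementary matrices. We write the groups $\SK_1(R)\leq K_1(R)$ additively, and use the following known results.

\begin{enumerate}[label=\textsf{(K\arabic*)},leftmargin=*]
\item\label{K1}
If $n\geq3$, then $\EL(P,L)=\EL_n(R)$ for every splitting $(P,L)$. This is the case $G=\SL_n$ of \cite[Theorem 1]{PS}, and it holds over every commutative ring.
\item\label{K2}
If $R$ is Dedekind, then $\SL_2(R)\to\SK_1(R)$ is onto, and for $n\geq3$ the map $\SL_n(R)\to\SK_1(R)$ is onto with kernel $\EL_n(R)$; see \cite{BMS,bass}.
\item\label{K3}
If $R$ is Dedekind, every automorphism $\gamma$ of a finitely generated module $X$ has a class $[X,\gamma]\in K_1(R)$, which is the usual one when $X$ is free. This class is additive under composition and on short exact sequences with compatible automorphisms. Its image in $K_1(K)=K^\times$ is $\det(\gamma\otimes K)$. See \cite{bass,quillen}.
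\item\label{K4}
Let $R$ be Dedekind, let $\fc\neq0$ be an ideal, and let $R'=\bigcup_k\fc^{-k}$. Then $R'$ is Dedekind, and its spectrum consists of the primes of $R$ not containing $\fc$. The sequence
\[
\bigoplus_{\fp\supseteq\fc}(R/\fp)^\times\longrightarrow K_1(R)\longrightarrow K_1(R')
\]
is exact, where $u\in(R/\fp)^\times$ is sent to $[R/\fp,u]$. This is the localisation sequence combined with d\'evissage \cite[\S\S5, 7]{quillen}.
\end{enumerate}

\subsection{Projections}

A \emph{projection} is an injective map $P\to Q$ between hyperplanes that is the restriction of an idempotent $\eps_{Q,L}$. We say that it is a projection \emph{along} $L$. If such a map $\sigma$ is bijective, then $(P,L)$ is a splitting and $\sigma$ is the restriction of $\sigma\oplus1_L\in U(P,L)$. Conversely, the restriction to $P$ of any $v\in U(P,L)$ is a bijective projection $P\to Pv$ along $L$.

\begin{lemma}
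\label{dictionary}
A matrix of rank $n-1$ that is a product of idempotents has the form $\eps_{P,L}\alpha$, with $\alpha:P\to Q$ an injective map of hyperplanes. Any matrix of this form is a product of idempotents if and only if $\alpha$ is a composite of projections.
\end{lemma}

\begin{proof}
Let $A=e_1\cdots e_m$ have rank $n-1$, where the $e_i$ are idempotents other than the identity. Each $e_i$ has rank $n-1$, so $P_i=Fe_i$ is a hyperplane. The maps $e_{i+1}|_{P_i}$ are injective, since otherwise $A$ would have smaller rank. Thus $A=e_1\cdot(A|_{P_1})$ has the stated form.

Suppose that also $A=\eps_{P,L}\alpha$ with $\alpha:P\to Q$ injective. Then $Q=F\cap K(FA)=P_m$, and
\[
\alpha=A|_P=(e_1|_P)(e_2|_{P_1})\cdots(e_m|_{P_{m-1}})
\]
is a composite of projections. Conversely, if $\alpha$ is the composite of the restrictions of idempotents $f_1,\dots,f_k$, then $\eps_{P,L}\alpha=\eps_{P,L}f_1\cdots f_k$.
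\end{proof}

For $n=2$ the next lemma is due to Cossu and Zanardo \cite{CZ1}.

\begin{lemma}
\label{prufer}
If $R$ satisfies \ID{n} for some $n\geq2$, then $R$ is a Pr\"ufer domain.
\end{lemma}

\begin{proof}
Let $a,b\in R$ be not both zero. The matrix $1_{n-2}\oplus\smat{a}{b}{0}{0}$ has rank $n-1$, and its minors of size $n-1$ generate $aR+bR$. By Lemma~\ref{dictionary} this ideal is a content, so it is invertible. A domain whose non-zero two-generated ideals are invertible is Pr\"ufer.
\end{proof}

\subsection{Labels}
\label{labels}

\begin{lemma}
\label{extension}
Let $(P,L)$ and $(Q,M)$ be splittings, and let $\theta:P\to Q$ be an isomorphism. Then $\theta$ extends to some $g\in\SL_n(R)$ with $Lg=M$. The extensions of $\theta$ in $\SL_n(R)$ form the coset $U(L,P)g$.
\end{lemma}

\begin{proof}
The modules $L$ and $M$ are isomorphic, being dual to $\bigwedge^{n-1}P$ and $\bigwedge^{n-1}Q$. Choose an isomorphism $\mu:L\to M$, and multiply it by a unit so that $g=\theta\oplus\mu$ has determinant $1$. If $g'\in\SL_n(R)$ is another extension, then $g'g^{-1}$ fixes $P$ pointwise. It acts on the invertible module $F/P$ as multiplication by its determinant, which is $1$. Hence $g'g^{-1}\in U(L,P)$. Clearly every element of $U(L,P)g$ extends $\theta$.
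\end{proof}

For the rest of this subsection let $R$ be Dedekind and $n\geq3$. The \emph{label} $\lambda(\theta)\in\SK_1(R)$ of an isomorphism $\theta$ of hyperplanes is the class of any extension $g\in\SL_n(R)$. It is well defined by Lemma~\ref{extension} and \ref{K1}. We have $\lambda(\theta\theta')=\lambda(\theta)+\lambda(\theta')$, and bijective projections have label $0$.

Now let $A=\eps_{P,L}\alpha$ have rank $n-1$, and extend scalars to $R_A$. The content of $\alpha$ becomes the unit ideal, so $\alpha$ becomes an isomorphism, and $A=\eps_{P,L}g$ for an extension $g\in\SL_n(R_A)$. In any other factorisation $A=\eps'g'$ over $R_A$, the idempotent $\eps'$ has kernel $L$. Its image $P'$ is therefore another complement of $L$, and $g'$ extends $A|_{P'}$. But $A|_{P'}$ is the bijective projection $P'\to P$ along $L$, followed by $\alpha$. So $g$ and $g'$ have the same class. Thus the label of $A$ is well defined, and
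\[
\lambda(A)=\lambda(\alpha\otimes R_A).
\]

\begin{runex}
We have $A_f=(1_2\oplus0)(f\rho\oplus f^{-2})$, so $\lambda(A_f)$ is the class of $\rho$ in $\SK_1(R[1/f])$. Suppose that $f$ has no zero on the real circle. Then matrices over $R[1/f]$ of determinant $1$ define loops in the groups $\SL_m(\mathbb{R})$. Elementary matrices give contractible loops, whereas $\rho\oplus1_{m-2}$ does not. So $\lambda(A_f)\neq0$. If $f$ has a real zero, stereographic projection from that point gives inclusions
\[
R\subseteq\mathbb{R}[t,(1+t^2)^{-1}]\subseteq R[1/f].
\]
The ring in the middle is Euclidean, so $\lambda(A_f)=0$. The Main Theorem therefore asserts that $A_f$ is a product of idempotents if and only if $f$ vanishes somewhere on the circle.
\end{runex}

\section{Outline of the proof}
\label{sec_outline}

By Lemma~\ref{dictionary}, the case of rank $n-1$ amounts to deciding which injective maps $\alpha:P\to Q$ are composites of projections. We proceed in four steps.

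\begin{enumerate}[label=\textsf{(P\arabic*)},leftmargin=*]
\item
An isomorphism of hyperplanes is a composite of projections if and only if its label is $0$. Applied over $R_A$, this shows that the condition $\lambda(A)=0$ is necessary. (Section~\ref{sec_iso}.)
\item
Every $\alpha$ factorises as $\sigma_1\cdots\sigma_m\theta$, where the $\sigma_i$ are projections and $\theta$ is an isomorphism. The label $\lambda(\theta)\in\SK_1(R)$ is a lift of $\lambda(A)$. (Section~\ref{sec_content}.)
\item
By changing the $\sigma_i$ we can add to $\lambda(\theta)$ any element of the kernel of $\SK_1(R)\to\SK_1(R_A)$. This proves part (ii). (Section~\ref{sec_change}.)
\item
A matrix of smaller rank is an idempotent times a matrix of rank $n-1$, and the latter can be chosen to have label $0$. This proves part (i). (Section~\ref{sec_low}.)
\end{enumerate}

The first two steps need weaker hypotheses, and work for $n=2$ as well. We prove them in that generality, for use in Section~\ref{sec_domains}.

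\section{Isomorphisms between hyperplanes}
\label{sec_iso}

We begin with the maps of content $R$. In the following lemma $R$ is any domain and $n\geq2$.

\begin{lemma}
\label{iso}
Let $(P,L)$ be a splitting and let $g\in\SL_n(R)$. Then $g|_P:P\to Pg$ is a composite of projections if and only if $g\in\EL(P,L)$. If $g$ is a product of $m\geq1$ elements of $U(P,L)\cup U(L,P)$, then $m$ projections suffice.
\end{lemma}

\begin{proof}
Put $G=\EL(P,L)$. Suppose that $g=uh$, where $u\in U(P,L)\cup U(L,P)$. Then $g=hv$, where
\[
v=h^{-1}uh\in U(Ph,Lh)\cup U(Lh,Ph).
\]
In the first case the restriction of $v$ to $Ph$ is a projection along $Lh$, and in the second it is the identity. So $g|_P$ is $h|_P$ followed by one projection. Induction on $m$ proves sufficiency and the final assertion.

For the converse, we first note that
\begin{equation}
\label{samegroup}
\EL(Ph,L')=G\quad\text{for every $h\in G$ and every complement $L'$ of $Ph$.}
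\end{equation}
Indeed, $\EL(Ph,Lh)=h^{-1}Gh=G$. The complement $L'$ is the graph of a map $Lh\to Ph$, so $L'=Lhv$ for some $v\in U(Lh,Ph)\subseteq G$. Since $Phv=Ph$, we get $\EL(Ph,L')=v^{-1}Gv=G$.

Now let $g|_P=\sigma_1\cdots\sigma_k$, where the $\sigma_i$ are projections. Their contents have product $R$, so each of them is bijective. Suppose inductively that $\sigma_1\cdots\sigma_{i-1}=h|_P$ with $h\in G$. Then $\sigma_i$ is the restriction of an element of $U(Ph,L')$ for some complement $L'$ of $Ph$, and this element lies in $G$ by \eqref{samegroup}. We conclude that $g|_P=h|_P$ for some $h\in G$. By Lemma~\ref{extension}, $g\in U(L,P)h\subseteq G$.
\end{proof}

\begin{lemma}
\label{labelzero}
Let $R$ be Dedekind and $n\geq3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An isomorphism $\theta$ of hyperplanes is a composite of projections if and only if $\lambda(\theta)=0$.
\item If $A$ has rank $n-1$ and is a product of idempotents, then $\lambda(A)=0$.
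\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{iso}, \ref{K1} and \ref{K2}. For (ii), write $A=\eps_{P,L}\alpha$. By Lemma~\ref{dictionary}, $\alpha$ is a composite of projections. So is the isomorphism $\alpha\otimes R_A$, and we apply (i) over $R_A$.
\end{proof}

\section{Splitting off the content}
\label{sec_content}

The aim of this section is to write an arbitrary injective map of hyperplanes as a composite of projections and one isomorphism. We use the following hypothesis, a form of the `one and a half generator' property.
\begin{itemize}
\item[\textsf{(H)}] $R$ is Pr\"ufer, and $L/\fa L\cong R/\fa$ for every invertible module $L$ and every non-zero ideal $\fa$.
\end{itemize}
It holds in every B\'ezout domain, where invertible modules are free. It also holds in every Pr\"ufer domain of dimension at most one, because invertible modules over a zero-dimensional ring are free. In particular it holds in every Dedekind domain.

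\begin{lemma}
\label{onestep}
Let $(P,L)$ be a splitting, let $M$ be a projective module of rank $n-1$, and let $\pi:F\to M$ be a surjection that is injective on $P$. Let $P'$ be any complement of $\ker\pi$. Then $\pi|_P=\sigma\varphi$, where $\sigma:P\to P'$ is a projection and $\varphi=\pi|_{P'}$ is an isomorphism onto $M$.
\end{lemma}

\begin{proof}
Since $M$ is projective, $N=\ker\pi$ has a complement, and $(P',N)$ is a splitting. We have $\pi=\eps_{P',N}\varphi$. The restriction $\sigma$ of $\eps_{P',N}$ to $P$ is injective, because $\pi|_P$ is.
\end{proof}

\begin{prop}
\label{factorisation}
Suppose that $R$ satisfies \textsf{\textup{(H)}}. Let $\alpha:P\to Q$ be an injective map of hyperplanes, and let
\[
P\alpha=M_0\subseteq M_1\subseteq\dots\subseteq M_m=Q
\]
be a chain of submodules with cyclic factors. Then $\alpha=\sigma_1\cdots\sigma_m\theta$, where $\theta$ is an isomorphism of hyperplanes and $\sigma_i$ is a projection with cokernel isomorphic to $M_i/M_{i-1}$. Such a chain always exists with $m=n$.
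\end{prop}

\begin{proof}
Each $M_i$ is finitely generated and torsion-free, so it is projective of rank $n-1$. We construct hyperplanes $P_i$, isomorphisms $\varphi_i:P_i\to M_i$ and projections $\sigma_i:P_{i-1}\to P_i$ such that $\varphi_{i-1}=\sigma_i\varphi_i$ as maps into $Q$. We start with $P_0=P$ and $\varphi_0=\alpha$.

Given $P_{i-1}$ and $\varphi_{i-1}$, choose a complement $L$ of $P_{i-1}$. The factor $M_i/M_{i-1}$ is cyclic and torsion, so it is isomorphic to $R/\fa$ for some $\fa\neq0$. By \textsf{(H)} there is a surjection $L\to M_i/M_{i-1}$. As $L$ is projective, it lifts to a map $\psi:L\to M_i$. The map $\pi:F\to M_i$ that equals $\varphi_{i-1}$ on $P_{i-1}$ and $\psi$ on $L$ is onto. Lemma~\ref{onestep} now provides $P_i$, $\sigma_i$ and $\varphi_i$, and $\varphi_i$ identifies the cokernel of $\sigma_i$ with $M_i/M_{i-1}$. At the end we put $\theta=\varphi_m$.

Finally, $Q$ is a quotient of $F$ and so has $n$ generators. Adjoining them to $P\alpha$ one at a time gives a chain of length $n$.
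\end{proof}

\begin{remark}
Over a Dedekind domain, the class of $\bigwedge^{n-1}P_i$ differs from that of $\bigwedge^{n-1}P_{i-1}$ by the class of $\fc(\sigma_i)^{-1}$. So the walk may pass through non-free hyperplanes even when $P$ and $Q$ are free. This is why we need \ref{K1} for arbitrary splittings.
\end{remark}

\section{Changing the label}
\label{sec_change}

In this section $R$ is Dedekind and $n\geq3$. The map $\psi$ in the proof of Proposition~\ref{factorisation} is not unique. We compute the effect on the label of multiplying it by a scalar.

\begin{lemma}
\label{transfer}
Let $\sigma:P\to Q$ be a projection with cokernel $R/\fp$, where $\fp$ is a maximal ideal, and let $u\in R\setminus\fp$. Then $\sigma=\sigma'\theta$, where $\sigma'$ is a projection and $\theta$ is an isomorphism of hyperplanes with $\lambda(\theta)=[R/\fp,u]$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the restriction of $\pi=\eps_{Q,N}$, which we regard as a surjection $F\to Q$. Choose a complement $L$ of $P$ and put $\psi=\pi|_L$. Thus $\pi=(\sigma,\psi)$ on $P\oplus L$. The map $\psi$ induces a surjection $L\to Q/P\sigma\cong R/\fp$, whose kernel is $\fp L$. The same is true of $u\psi$, so
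\[
\pi'=(\sigma,u\psi):F\to Q
\]
is onto. Let $N'$ be its kernel and let $P'$ be a complement of $N'$. By Lemma~\ref{onestep} we have $\sigma=\sigma'\theta$, where $\sigma'$ is a projection and $\theta=\pi'|_{P'}$. By Lemma~\ref{extension}, $\theta$ extends to $g\in\SL_n(R)$ with $N'g=N$. Checking separately on $P'$ and $N'$ gives $g\pi=\pi'$. We must show that $[F,g]=[R/\fp,u]$.

Put $\tilde F=F\oplus L=P\oplus L\oplus L$, and extend $\pi$ and $\pi'$ by zero on the new summand, obtaining $\tilde\pi,\tilde\pi':\tilde F\to Q$. The automorphism $\tilde g=g\oplus1_L$ satisfies $\tilde g\tilde\pi=\tilde\pi'$. We construct a second automorphism with this property. Choose $u'\in R$ and $w\in\fp$ with $uu'-w=1$, and define an automorphism $h$ of $L\oplus L$ by
\[
(l_1,l_2)h=(ul_1+wl_2,\ l_1+u'l_2).
\]
Since $wQ\subseteq P\sigma$ and $\sigma$ is injective, there is a map $\chi:L\to P$ with $\chi\sigma=w\psi$. Define
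\[
(p,l_1,l_2)\tilde h=\bigl(p-l_2\chi,\ (l_1,l_2)h\bigr).
\]
This is an automorphism of $\tilde F$, and
\[
(p,l_1,l_2)\tilde h\tilde\pi=p\sigma-w(l_2\psi)+(ul_1+wl_2)\psi=(p,l_1,l_2)\tilde\pi'.
\]

It follows that $\gamma=\tilde g\tilde h^{-1}$ satisfies $\gamma\tilde\pi'=\tilde\pi'$. So $\gamma$ preserves $\ker\tilde\pi'$ and induces the identity on the quotient. By \ref{K3},
\begin{equation}
\label{kernelclass}
[F,g]-[\tilde F,\tilde h]=[\ker\tilde\pi',\gamma].
\end{equation}
Forgetting the coordinate in $P$ maps each of $\ker\tilde\pi=N\oplus L$ and $\ker\tilde\pi'=N'\oplus L$ isomorphically onto $\fp L\oplus L$. Both $\tilde g$ and $\tilde h$ map $\ker\tilde\pi'$ onto $\ker\tilde\pi$. Under these identifications $\tilde h$ becomes the restriction of $h$. The map $\tilde g$ becomes $c\oplus1_L$, where $c$ is an automorphism of the invertible module $\fp L$, that is, a unit of $R$. Hence
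\begin{equation}
\label{rhs}
[\ker\tilde\pi',\gamma]=[\fp L,c]-[\fp L\oplus L,h].
\end{equation}
On the other hand, $\tilde h$ fixes $P$ pointwise and induces $h$ on $\tilde F/P$, while $h$ acts on $(L\oplus L)/(\fp L\oplus L)\cong R/\fp$ as multiplication by $u$. So
\begin{equation}
\label{lhs}
[\tilde F,\tilde h]=[L\oplus L,h]=[\fp L\oplus L,h]+[R/\fp,u].
\end{equation}
Equations \eqref{kernelclass}--\eqref{lhs} give $[F,g]=[\fp L,c]+[R/\fp,u]$. Passing to $K_1(K)=K^\times$ yields $c=\det g=1$, which finishes the proof.
\end{proof}

Isomorphisms can be moved past projections without affecting their labels.

\begin{lemma}
\label{commute}
Let $\theta:P\to P'$ be an isomorphism of hyperplanes and let $\sigma:P'\to Q$ be a projection. Then $\theta\sigma=\sigma'\theta'$, where $\sigma'$ is a projection and $\theta'$ is an isomorphism with $\lambda(\theta')=\lambda(\theta)$.
\end{lemma}

\begin{proof}
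Let $g\in\SL_n(R)$ extend $\theta$, and let $\sigma$ be the restriction of an idempotent $\eps$ with image $Q$. Then $g\eps g^{-1}$ is an idempotent with image $Qg^{-1}$, and $g\eps=(g\eps g^{-1})g$. Take $\sigma'=(g\eps g^{-1})|_P$ and $\theta'=g|_{Qg^{-1}}$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of the Main Theorem]
Necessity is Lemma~\ref{labelzero}(ii). For sufficiency, let $A=\eps_{P,L}\alpha$ with $\alpha:P\to Q$, and suppose that $\lambda(A)=0$. The module $Q/P\alpha$ has finite length. Applying Proposition~\ref{factorisation} to a composition series gives
\[
\alpha=\sigma_1\cdots\sigma_m\theta,
\]
where $\sigma_i$ has cokernel $R/\fp_i$. The $\fp_i$ are the primes containing $\fc(\alpha)$, possibly with repetitions.

Over $R_A$ each $\sigma_i$ is a bijective projection. So the image of $\lambda(\theta)$ in $\SK_1(R_A)$ is $\lambda(A)=0$. By \ref{K4} there are $u_i\in R\setminus\fp_i$ such that
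\[
\lambda(\theta)+\sum_{i=1}^m[R/\fp_i,u_i]=0.
\]
By Lemma~\ref{transfer} we may write $\sigma_i=\sigma_i'\theta_i$ with $\lambda(\theta_i)=[R/\fp_i,u_i]$. Now use Lemma~\ref{commute} to move all the isomorphisms to the right. This expresses $\alpha$ as a composite of $m$ projections and an isomorphism of label $0$. By Lemma~\ref{labelzero}(i), $\alpha$ is a composite of projections, and by Lemma~\ref{dictionary}, $A$ is a product of idempotents.
\end{proof}

\begin{runex}
Take $f=1+x$. The only prime containing $f$ is $\fp=(1+x,y)$, which has residue field $\mathbb{R}$. The class of $\rho$ is non-zero in $\SK_1(R)$ and zero in $\SK_1(R[1/f])$, so it equals $[R/\fp,u]$ for some $u\in\mathbb{R}^\times$. When $f=1$ there is no non-bijective step at which this class could be absorbed. When $f=2+x$ there are such steps, but they lie over a prime with residue field $\mathbb{C}$ and cannot absorb it.
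\end{runex}

\section{Matrices of rank at most $n-2$}
\label{sec_low}

We reduce the remaining case to the one just treated.

\begin{lemma}
\label{enlarge}
Let $R$ be Pr\"ufer, and let $A$ have rank at most $n-2$. Then there is a decomposition $F=P_0\oplus N_0\oplus L$ such that $\ker A=N_0\oplus L$, the module $L$ has rank one, and $N_0\neq0$. The map $A|_{P_0}$ extends to an injective map $\alpha$ from $P=P_0\oplus N_0$ to a hyperplane. For any such extension,
\[
A=\eps_0\cdot(\eps_{P,L}\alpha),
\]
where $\eps_0$ is the idempotent with image $P_0$ and kernel $\ker A$.
\end{lemma}

\begin{proof}
Since $FA$ is projective, $\ker A$ is a summand of $F$ of rank at least $2$. Let $P_0$ be a complement. The image of a non-zero map $\ker A\to R$ is an invertible ideal, so $\ker A=N_0\oplus L$ with $L$ of rank one. Over $K$ the injective map $A|_{P_0}$ extends to an injective map on $P$. Multiplying its restriction to $N_0$ by a suitable scalar gives an injective map $\alpha:P\to F$. Its image lies in the hyperplane $F\cap K(P\alpha)$. Both sides of the displayed equation agree with $A$ on $P_0$ and vanish on $\ker A$.
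\end{proof}

\begin{proof}[Proof of part \textup{(i)} of the Main Theorem]
Use the notation of Lemma~\ref{enlarge}, and let $k\geq1$ be the rank of $N_0$. Choose $0\neq s\in\fc(\alpha)$. Over $R[1/s]$ the map $\alpha$ is an isomorphism, and it extends to some $g\in\SL_n(R[1/s])$. We have $\SL_n(K)=\EL_n(K)$. So, after replacing $s$ by a non-zero multiple, we may assume that $g\in\EL_n(R[1/s])$ and that $N_0$ and $L$ become free over $R[1/s]$.

Let $\delta:P\to P$ be the identity on $P_0$ and multiplication by $s$ on $N_0$. Then $\delta\alpha$ is another injective extension of $A|_{P_0}$. Put $B=\eps_{P,L}\delta\alpha$, so that $A=\eps_0B$. The content of $\delta\alpha$ is $s^k\fc(\alpha)$, and hence $R_B=R[1/s]$. Over this ring $\delta$ extends to the automorphism
\[
1_{P_0}\oplus s1_{N_0}\oplus s^{-k}1_L,
\]
which has determinant $1$. Its class in $K_1(R[1/s])$ is zero, because $N_0$ and $L$ are free of ranks $k$ and $1$. The class of $g$ is zero as well, so $\lambda(B)=0$. By part (ii), $B$ is a product of idempotents, and therefore so is $A$.
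\end{proof}

The Main Theorem is now proved.

\section{Domains over which all singular matrices factorise}
\label{sec_domains}

We turn to the consequences stated in the Introduction. The criterion behind Theorem~\ref{thmA} is valid under hypothesis \textsf{(H)}, and so it also covers the B\'ezout domains of \cite{ruitenburg}, one size $n$ at a time.

\begin{prop}
\label{criterion}
Suppose that $R$ satisfies \textsf{\textup{(H)}}, and let $n\geq2$. Then $R$ satisfies \ID{n} if and only if $\SL_n(R)=\EL(P,L)$ for every splitting $(P,L)$. For $n\geq3$ this is equivalent to $\SL_n(R)=\EL_n(R)$.
\end{prop}

\begin{proof}
Assume \ID{n}, and let $g\in\SL_n(R)$. The matrix $\eps_{P,L}g$ is a product of idempotents, so $g\in\EL(P,L)$ by Lemmas~\ref{dictionary} and \ref{iso}.

Conversely, assume the condition on splittings. By Lemmas~\ref{extension} and \ref{iso}, every isomorphism of hyperplanes is a composite of projections. By Proposition~\ref{factorisation}, so is every injective map of hyperplanes. Lemma~\ref{dictionary} then deals with the matrices of rank $n-1$, and Lemma~\ref{enlarge} with those of smaller rank. The last assertion follows from \ref{K1}.
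\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A Noetherian domain satisfying \ID{n} is Pr\"ufer by Lemma~\ref{prufer}, and hence Dedekind. Dedekind domains satisfy \textsf{(H)}, so the result follows from Proposition~\ref{criterion} and \ref{K2}.
\end{proof}

For $n=2$ we check the condition on splittings by means of the next lemma. We write an endomorphism of $R^2=P\oplus L$ as $\smat{a}{b}{c}{d}$, where $a,d\in R$, $b\in\Hom(P,L)$ and $c\in\Hom(L,P)$. Then $bc\in R$, and the determinant is $ad-bc$.

\begin{lemma}
\label{congruence}
Let $R$ be Dedekind, and let $(P,L)$ be a splitting of $R^2$. Suppose that, for some ideal $\fq\neq0$, the group $\EL(P,L)$ contains all $g\in\SL_2(R)$ with $g\equiv1\pmod\fq$. Then $\EL(P,L)=\SL_2(R)$.
\end{lemma}

\begin{proof}
The ring $R/\fq$ is Artinian, so $P/\fq P$ and $L/\fq L$ are free. Maps between them lift to maps between $P$ and $L$. In a suitable basis the image of $\EL(P,L)$ modulo $\fq$ is therefore $\EL_2(R/\fq)$, which equals $\SL_2(R/\fq)$. By hypothesis $\EL(P,L)$ also contains the kernel of reduction modulo $\fq$.
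\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(i)}]
Let $n\geq3$. We have $\SK_1(R)=0$ by \cite{BMS}, so $R$ satisfies \ID{n} by Theorem~\ref{thmA}.

To bound the number of factors we use the theorem of Carter and Keller \cite{CK}: there is a number $N_1$ such that every element of $\SL_n(R)$ is a product of at most $N_1$ elementary matrices. Fix a splitting $(P,L)$, and apply \ref{K1} over $R[t]$ to the finitely many elementary matrices with off-diagonal entry $t$. Specialising $t$ shows that every elementary matrix over $R$ is a product of at most $N_2$ elements of $U(P,L)\cup U(L,P)$, for some $N_2$. By Steinitz's theorem and the finiteness of the class group, there are only finitely many splittings up to the action of $\GL_n(R)$. Hence there is a single number $N$ such that, for every splitting, every element of $\SL_n(R)$ is a product of at most $N$ elements of $U(P,L)\cup U(L,P)$. By Lemma~\ref{iso}, Proposition~\ref{factorisation} and Lemma~\ref{enlarge}, every singular matrix is a product of at most $N+n+2$ idempotents.

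Now let $n=2$, and suppose first that $R$ has infinitely many units. We use the theorem of Vaserstein \cite{vaserstein}, as corrected by Liehl \cite{liehl}, together with the computation of relative $\SK_1$ in \cite{BMS}. These give the following. If $I$ is a non-zero ideal prime to the number of roots of unity in $K$, then the group
\[
\Gamma(I)=\Bigl\{\smat{a}{b}{c}{d}\in\SL_2(R):\ b\in I,\ a\equiv d\equiv1\ (\mathrm{mod}\ I)\Bigr\}
\]
is generated by the matrices $\smat{1}{b}{0}{1}$ with $b\in I$ and $\smat{1}{0}{c}{1}$ with $c\in R$.

Let $(P,L)$ be a splitting. Every ideal class contains an ideal $I$ of the above kind. So we can choose a basis of $K^2$, consisting of a vector in $KP$ and a vector in $KL$, for which $\Hom(P,L)$ is identified with such an $I$, and $\Hom(L,P)$ with $I^{-1}$. In these coordinates $\Gamma(I)\subseteq\EL(P,L)$. An element of determinant $1$ that is congruent to the identity modulo $I$ has $a\equiv d\equiv1$, $b\in I^2$ and $c\in R$, so it lies in $\Gamma(I)$. Lemma~\ref{congruence} gives $\EL(P,L)=\SL_2(R)$, and \ID{2} follows from Theorem~\ref{thmA}.

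If $R$ has finitely many units, then $K$ is $\mathbb{Q}$ or imaginary quadratic. For $\mathbb{Q}$, and for $\mathbb{Q}(\sqrt{-d})$ with $d\in\{1,2,3,7,11\}$, the ring $R$ is Euclidean. Then $P$ and $L$ are free, and $\EL(P,L)=\SL_2(R)$. In all the other cases $\SL_2(R)\neq\EL_2(R)$ by Cohn's theorem \cite{cohn}. Theorem~\ref{thmA} completes the proof.
\end{proof}

\begin{remark}
Let $s=\sqrt{10}$. Over $\mathbb{Z}[s]$ we have
\[
\mat{2}{s}{s}{5}=\mat{-44-14s}{28+9s}{-70-22s}{45+14s}\mat{-44+14s}{70-22s}{-28+9s}{45-14s}.
\]
Both factors have trace $1$ and determinant $0$, so they are idempotent. The entries of the matrix on the left generate the unit ideal, and its row space is isomorphic to the non-principal ideal $(2,s)$. So it is not a column times a row.
\end{remark}

The second family of counterexamples needs no arithmetic. Recall that $R$ has \emph{stable rank one} if $aR+bR=R$ implies that $a+tb$ is a unit for some $t\in R$.

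\begin{lemma}
\label{sr1}
A Dedekind domain of stable rank one satisfies \ID{n} for all $n\geq2$.
\end{lemma}

\begin{proof}
Let $(P,L)$ be a splitting of $R^2$, and put $G=\EL(P,L)$. An element of $\SL_2(R)$ whose top left entry is a unit $w$ lies in $G(w\oplus w^{-1})G$, by row and column reduction. Fix non-zero maps $b_0:P\to L$ and $c_0:L\to P$, and put $\fq=b_0c_0R\neq0$. If $w=1+tb_0c_0$ is a unit, then it is the top left entry of $\smat{1}{b_0}{0}{1}\smat{1}{0}{tc_0}{1}\in G$. Thus $w\oplus w^{-1}\in G$ for every unit $w\equiv1\pmod\fq$.

Let $g=\smat{a}{b}{c}{d}\in\SL_2(R)$ be congruent to $1$ modulo $\fq$. Since $ad-bc=1$, there is $t\in R$ such that $w=a+tbc$ is a unit, and $w\equiv1\pmod\fq$. This unit is the top left entry of $g\smat{1}{0}{tc}{1}$, so $g\in G$. By Lemma~\ref{congruence}, $G=\SL_2(R)$. In particular $\SL_2(R)=\EL_2(R)$, so $\SK_1(R)=0$ by \ref{K2}. Now apply Theorem~\ref{thmA}.
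\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(ii)}]
By Lemma~\ref{sr1}, it suffices to realise a given abelian group $C$ as the class group of a Dedekind domain of stable rank one. We adapt the localisation used by Claborn \cite{claborn}; the facts about Krull domains can be found in \cite{fossum}. By \cite{claborn} there is a Dedekind domain $D$ with class group $C$. The polynomial ring $B=D[X_1,X_2,\dots]$ is a Krull domain with class group $C$. Let $R$ be obtained from $B$ by inverting all its prime elements. By Nagata's theorem, $R$ is again a Krull domain with class group $C$.

Call non-zero elements $f,g\in B$ \emph{coprime} if no prime of height one contains both. For such a pair, let $X$ be a variable that occurs in neither, and write $B=B_0[X]$. The element $f+Xg$ lies in no prime extended from a height one prime of $B_0$, and it is irreducible over the field of fractions of $B_0$. So its divisor is a single prime divisor. Hence $f+Xg$ is a prime element of $B$, and a unit of $R$.

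A prime of $B$ of height at least two contains a coprime pair. To find one, take any non-zero $f$ in it, and then take $g$ in it outside the finitely many height one primes containing $f$. The prime then contains $f+Xg$, so it does not survive in $R$. Thus $R$ is a Krull domain of dimension at most one, that is, a Dedekind domain.

Finally, let $aR+bR=R$, where we may assume that $a,b\neq0$. Multiplying by a unit of $R$, we obtain a pair $f,g\in B$. A height one prime containing both does not survive in $R$, so it is generated by a prime element, and we may divide $f$ and $g$ by that element. After finitely many such steps $f$ and $g$ are coprime. Then $f+Xg$ is a unit of $R$ for a suitable variable $X$, and so is $a+Xb$. Hence $R$ has stable rank one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The image of $H_e$ is the maximal subgroup of $\langle E\rangle$ containing $e$; see \cite[Proposition 1]{DG}. So it consists of those $\gamma\in\GL_r(R)$ for which both $\gamma\oplus0$ and $\gamma^{-1}\oplus0$ are products of idempotents. For $r\leq n-2$ this is all of $\GL_r(R)$, by part (i) of the Main Theorem. For $r=n-1$ and $A=\gamma\oplus0$ we have $R_A=R$, and $\lambda(A)$ is the class of $\gamma\oplus(\det\gamma)^{-1}$. The map $\gamma\mapsto\lambda(\gamma\oplus0)$ is a homomorphism $\GL_{n-1}(R)\to\SK_1(R)$, and it is onto by \ref{K2}. By part (ii) of the Main Theorem, its kernel is the image of $H_e$.
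\end{proof}

\section{Concluding remarks}

Theorem~\ref{thmA} characterises \ID{n} among Noetherian domains, and Proposition~\ref{criterion} does so among the Pr\"ufer domains satisfying \textsf{(H)}. We have not obtained an equally explicit answer for all domains. What our lemmas give in general is that $R$ satisfies \ID{n} if and only if the following three conditions hold:
\begin{itemize}
\item $R$ is Pr\"ufer;
\item $\SL_n(R)=\EL(P,L)$ for every splitting $(P,L)$;
\item every injective map of hyperplanes is a composite of projections followed by an isomorphism.
\end{itemize}
It remains to express the third condition in terms of the ideal theory of $R$. A natural test is whether it follows from the corresponding equalities $\SL_m=\EL(P,L)$, in all sizes $m$, over all overrings of $R$.

For $n=2$ we have decided when all singular matrices are products of idempotents, but not which ones are when \ID{2} fails. The proof of the Main Theorem uses the fact that $\EL(P,L)$ is a normal subgroup, independent of the splitting, and \ref{K1} provides this only for $n\geq3$. The first case to examine is that of the non-Euclidean imaginary quadratic rings.

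Finally, Lemma~\ref{iso} may be read as a statement about the bipartite graph whose edges are the splittings, which is the Graham--Houghton graph of the idempotents of rank $n-1$. The maximal subgroups of $\IG(E)$ are generated by closed walks in such graphs \cite{BMM,GR}. Over a field, these walks account for every product of idempotents of that rank. Over a Dedekind domain one also needs the non-bijective steps, which join different $\mathcal{D}$-classes and yield non-regular elements. Lemma~\ref{transfer} shows that these steps carry arithmetic information of their own.

\end{document}
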